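\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Zb{\overline{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Unique continuation of anti-invariant forms]{Unique continuation of anti-invariant forms by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{HMT} R. Hind, C. Medori and A. Tomassini proved that a closed $J$-anti-invariant $2$-form on a connected almost complex manifold is zero as soon as it vanishes on a non-empty open set. We give a short proof, valid in every dimension, which uses only differential calculus. It needs neither $J$-holomorphic disks nor Aronszajn's Theorem, and it contains no integral estimate. The same method applies to forms vanishing to infinite order at a point.
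\end{abstract}

\maketitle

\section*{Introduction}
Let $(X,J)$ be a connected almost complex manifold of dimension $2n$. A real $2$-form $\alpha$ is called {\em $J$-anti-invariant} if $\alpha(J\cdot,J\cdot)=-\alpha$. When $J$ is integrable, the closed anti-invariant forms are real parts of holomorphic $2$-forms, and so they obey the identity principle. For arbitrary $J$, their cohomology classes make up the group $H^-_J(X)$ of T.-J. Li and W. Zhang \cite{LZ}. In \cite[Theorem 4.1]{HMT}, R. Hind, C. Medori and A. Tomassini showed that the identity principle survives without integrability: a closed anti-invariant form which vanishes on a non-empty open set vanishes on $X$.

In dimension $4$ such a form is self-dual, hence harmonic (see T. Dr\u{a}ghici, T.-J. Li and W. Zhang \cite{DLZ}), and Aronszajn's unique continuation theorem \cite{Ar} applies. In higher dimension, the proof in \cite{HMT} joins nearby points by $J$-holomorphic disks, linearizes $J$ and $\alpha$ along each disk, and applies \cite{Ar} there. The same authors later showed that $\alpha$ lies in the kernel of a second order elliptic operator \cite[Proposition 2.4]{HMT2}. Then \cite{Ar} can be used directly on $X$, and it also excludes zeros of infinite order (see \cite[Section 2]{HT}). In \cite{BZ}, L. Bonthrone and W. Zhang obtained a Cauchy--Riemann type equation along $J$-holomorphic disks, in dimension $4$ and more generally for real parts of $(n,0)$-forms, and applied the Carleman similarity principle to it. Each of these arguments ends with an appeal to a substantial theorem on elliptic equations.\smallskip

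In this paper we show that no such theorem is needed. If $u$ is a holomorphic vector valued function, then $f=\log|u|^2$ is subharmonic. If $u$ is the vector of coefficients of $\alpha$, we find that enough of this remains, namely the pointwise inequality
$$
Lf\geq -C(1+|df|)\qquad\text{where } u\neq0,
$$
with $L$ a sum of squares of vector fields. The theorem follows by evaluating this inequality at a maximum point of $|u|^2$ times a suitable weight.

The tools are classical. Comparing $\log|u|$ with a radial function is the method of Hadamard's three circle theorem. For holomorphic functions it was carried over to K\"ahler manifolds by G. Liu \cite{Liu} and to almost Hermitian manifolds by C. Yu and C. Zhang \cite{YZ}; see also C. D. Hill and M. Nacinovich \cite{HN} for the maximum modulus principle on almost CR manifolds. Our first weight is built from the barrier of E. Hopf (see \cite[Lemma 3.4]{GT}), and the second is modelled on Chirka's function $\log|z|+A|z|$ (see \cite[Lemma 1.4]{IR}). What we add is that the inequality above holds although $u$ is not holomorphic and its equations involve $\overline u$, and that it suffices for unique continuation.

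Section \ref{preliminaries} fixes the notation and writes the condition $d\alpha=0$ in a frame. In section \ref{open} we prove the inequality, Lemma \ref{log}, and the theorem of Hind, Medori and Tomassini, Theorem \ref{main}. Section \ref{infinite} is a complement, which recovers by the same method the stronger statement about zeros of infinite order. None of the results cited above is used in the proofs.

\section{Preliminaries}\label{preliminaries}
Manifolds, almost complex structures and forms are smooth. Every point of $X$ has a coordinate neighborhood, identified with the whole of $\R^{2n}$, which carries a frame $Z_1,\dots,Z_n$ of $T^{1,0}X$. We call it a {\em framed chart}, and in this section we work in one of them.

\subsection{Closed anti-invariant forms in a frame}
Let $\alpha$ be a closed anti-invariant form, extended complex bilinearly. Since
$-\alpha(Z_k,\Zb_l)=\alpha(iZ_k,-i\Zb_l)=\alpha(Z_k,\Zb_l)$,
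the mixed coefficients $\alpha(Z_k,\Zb_l)$ vanish. The other coefficients are
$$
u_{kl}=\alpha(Z_k,Z_l)\qquad\text{and}\qquad \overline{u}_{kl}=\alpha(\Zb_k,\Zb_l).
$$
Thus $\alpha$ has the same zeros as the function $u=(u_{kl})_{k<l}:\R^{2n}\to\C^N$, where $N=n(n-1)/2$. As the mixed coefficients vanish, the equation $d\alpha(\Zb_j,Z_k,Z_l)=0$ reads
$$
\Zb_ju_{kl}=\alpha([\Zb_j,Z_k],Z_l)+\alpha([Z_k,Z_l],\Zb_j)+\alpha([Z_l,\Zb_j],Z_k).
$$
Expanding the brackets in the frame and its conjugate, we get
\begin{equation}\label{CR}
\Zb_ju=A_ju+B_j\overline u,\qquad j=1,\dots,n,
\end{equation}
where $A_j$ and $B_j$ are smooth matrix valued functions. This is all we shall use about $\alpha$.

\subsection{The operator $L$}
For a complex vector field $Z$ and a real function $g$, set
$$
L_Z=\tfrac12(Z\Zb+\Zb Z)=(\re Z)^2+(\im Z)^2,\qquad L=\sum_jL_{Z_j},\qquad |dg|^2=\sum_j|Z_jg|^2.
$$
The chain rule gives
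\begin{equation}\label{chain}
L_Z\big(F(g)\big)=F'(g)\,L_Zg+F''(g)\,|Zg|^2.
\end{equation}
At a local maximum of $g$ we have $dg=0$ and $L_Zg\leq0$, by the second derivative test along the integral curves of $\re Z$ and $\im Z$.

\section{Forms vanishing on an open set}\label{open}
\begin{theorem}[{\cite[Theorem 4.1]{HMT}}]\label{main}
If a closed $J$-anti-invariant $2$-form $\alpha$ on a connected almost complex manifold $(X,J)$ vanishes on a non-empty open set, then it vanishes on $X$.
\end{theorem}

The proof rests on one computation.

\begin{lemma}\label{log}
Let $u$ solve \eqref{CR} and let $K\subset\R^{2n}$ be compact. There is a constant $C>0$ such that $f=\log|u|^2$ satisfies
$$
Lf\geq-C(1+|df|)
$$
at all points of $K$ where $u\neq0$.
\end{lemma}
\begin{proof}
We compute at one such point. Multiplying $u$ by a positive constant changes neither \eqref{CR} nor the derivatives of $f$, so we may assume that $|u|=1$ at this point. The constants in $O(\cdot)$ depend only on $K$, the frame and the matrices $A_j,B_j$. The Hermitian product of $\C^N$ is linear in its first argument.

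By \eqref{CR} we have $\Zb_ju=O(1)$, hence
$$
Z_jf=\langle Z_ju,u\rangle+\langle u,\Zb_ju\rangle=\langle Z_ju,u\rangle+O(1).
$$
Therefore the orthogonal decomposition of $Z_ju$ along the complex line $\C u$ is
\begin{equation}\label{split}
Z_ju=\big(Z_jf+O(1)\big)u+w_j,\qquad \langle w_j,u\rangle=0.
\end{equation}
Put $|w|^2=\sum_j|w_j|^2$ and $M=1+|df|+|w|$. By \eqref{CR} and \eqref{split}, all first derivatives of $u$, and so of $\overline u$, are $O(M)$. It follows that
$$
L_{Z_j}u=Z_j(A_ju+B_j\overline u)+\tfrac12[\Zb_j,Z_j]u=O(M).
$$
Also, \eqref{split} gives $|Z_ju|^2=|Z_jf|^2+|w_j|^2+O(M)$. By \eqref{chain} and the Leibniz rule,
\begin{equation}\label{key}
\begin{aligned}
L_{Z_j}f&=2\re\langle L_{Z_j}u,u\rangle+|\Zb_ju|^2+|Z_ju|^2-|Z_jf|^2\\
&=|w_j|^2+O(M).
\end{aligned}
\end{equation}
Summing over $j$ we obtain, for some constant $c>0$,
\[
Lf\geq|w|^2-c|w|-c(1+|df|)\geq-\tfrac14c^2-c(1+|df|).\qedhere
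\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that the interior of the zero set of $\alpha$ contains every framed chart which it meets. Indeed, this non-empty open set is then closed, and $X$ is connected.

So, after a translation of the chart, let $u=0$ on a ball $\{|x|<\delta\}$, and suppose that $u(x_0)\neq0$ for some $x_0\in\R^{2n}$. Fix $R>|x_0|$, and let $C$ be given by Lemma \ref{log} for $K=\{\delta\leq|x|\leq R\}$. Put $\rho=|x|^2$ and $h=e^{-\lambda\rho}$. Since $d\rho$ has no zero on $K$, we can fix $\lambda>0$ so large that, by \eqref{chain},
$$
Lh-C|dh|=\lambda h\big(\lambda|d\rho|^2-L\rho-C|d\rho|\big)\geq\varepsilon\quad\text{on }K
$$
for some $\varepsilon>0$.

The value $h(x_0)$ exceeds the value of $h$ on the sphere $\{|x|=R\}$. Hence, for all large $\tau$, the function $e^{\tau h}|u|^2$ is larger at $x_0$ than anywhere on that sphere. Its maximum over $\{|x|\leq R\}$ is then attained at an interior point $y$ with $u(y)\neq0$; in particular $y\in K$. Its logarithm $f+\tau h$ has a local maximum at $y$. At this point, therefore, $df=-\tau\,dh$ and
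$$
0\geq Lf+\tau Lh\geq-C+\tau\big(Lh-C|dh|\big)\geq-C+\tau\varepsilon.
$$
For $\tau>C/\varepsilon$ this is a contradiction.
\end{proof}

\begin{rem}
Lemma \ref{log} depends on the first order system \eqref{CR}, and has no analogue for general second order elliptic equations. For the harmonic function $u=x_1$, with the Euclidean Laplacian and norm, one has $\Delta f=-2/x_1^2$ and $|df|=2/|x_1|$, so the inequality fails near $\{x_1=0\}$. Thus passing from $d\alpha=0$ to a second order equation discards the information which makes Aronszajn's Theorem unnecessary.
\end{rem}

\section{Forms vanishing to infinite order}\label{infinite}
To handle a single zero of infinite order we change the weight, and let the radial complex direction dominate in the operator.

\begin{theorem}[{see \cite[Section 2]{HT}}]\label{strong}
If a closed $J$-anti-invariant $2$-form $\alpha$ on a connected almost complex manifold $(X,J)$ vanishes to infinite order at a point, then it vanishes on $X$.
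\end{theorem}
\begin{proof}
Take a framed chart centered at the given point, and identify it linearly with $\C^n$ so that $Z_j=\partial/\partial z_j$ at the origin. Put $h=-\log|z|+|z|^{1/2}$, a strictly decreasing function of $|z|\in(0,1]$.

Let $\tau\geq1$, and suppose that $f+\tau h$ has a local maximum at a point $y$ with $u(y)\neq0$. Write $y=r\xi$ with $|\xi|=1$, and assume $0<r\leq1$. We shall bound $r$ from below. We compute at $y$, and all constants are positive and independent of $y$ and $\tau$.

Let $Z=\sum_j\xi_jZ_j$, with constant coefficients $\xi_j$, and let $Q=L_Z+rL$. By \eqref{CR} we have $\Zb u=Au+B\overline u$, where $A$, $B$ and $Z$ are bounded in $\mathcal C^1$ on the closed unit ball, uniformly in $\xi$. So the computation of \eqref{key} applies to $Z$ as well, and gives $L_Zf=|\sum_j\xi_jw_j|^2+O(M)$, with the same $w_j$ and $M$. Hence
\begin{equation}\label{Qf}
Qf\geq r|w|^2-c(1+|df|+|w|)\geq-C_1\big(r^{-1}+|df|\big).
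\end{equation}

The first derivatives of $h$ are $O(r^{-1})$ and the second are $O(r^{-2})$. The field $Z$ differs from $Z_0=\sum_j\xi_j\,\partial/\partial z_j$ by a field whose coefficients are $O(r)$ and have bounded derivatives. Thus $Qh=L_{Z_0}h+O(r^{-1})$. On the complex line $\{\zeta\xi:\zeta\in\C\}$ the operator $L_{Z_0}$ is $\partial^2/\partial\zeta\partial\overline\zeta$, which annihilates $\log|\zeta|$ for $\zeta\neq0$. Therefore
\begin{equation}\label{Qh}
Qh=\tfrac1{16}r^{-3/2}+O(r^{-1}).
\end{equation}
Since $|df|=\tau|dh|=O(\tau r^{-1})$ and $\tau\geq1$, formulas \eqref{Qf} and \eqref{Qh} give
$$
0\geq Q(f+\tau h)\geq\tau\big(\tfrac1{16}r^{-3/2}-C_2r^{-1}\big).
$$
We conclude that $r\geq R$, where $R=\min\{1,(16C_2)^{-2}\}$.

So, for every $\tau\geq1$, the function $e^{\tau h}|u|^2$ has no positive local maximum in $\{0<|z|<R\}$. It tends to $0$ at the origin, because $u$ vanishes there to infinite order. Its maximum over $\{|z|\leq R\}$ is therefore attained on the boundary. If $h_R$ denotes the value of $h$ there, then
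$$
|u(z)|^2\leq e^{-\tau(h(z)-h_R)}\max_{|z'|=R}|u(z')|^2\qquad\text{for }0<|z|<R.
$$
Letting $\tau\to\infty$ we find that $u=0$ near the origin, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Both theorems hold for closed real forms of type $(q,0)+(0,q)$ with $q\geq2$. Such a form has no component of type $(q-1,1)$, so the equations $d\alpha(\Zb_j,Z_{k_1},\dots,Z_{k_q})=0$ again take the form \eqref{CR}, with $u$ the vector of the coefficients $\alpha(Z_{k_1},\dots,Z_{k_q})$.
\end{rem}

\end{document}
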